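\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator*{\argmin}{argmin}

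\title{A distributed tuning-free method for resource sharing\\ over time-varying networks with $\cO(1/\epsilon)$ communications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study agents that minimize a sum of private composite convex costs under a nonlinear conic constraint on their joint use of resources, while communicating over a time-varying, possibly directed and unbalanced graph. The best guarantee we know of in this generality, due to Aybat and Yazdandoost Hamedani, is $\cO(\frac1\epsilon\log\frac1\epsilon)$ communication rounds. It requires the mixing rate of the network and step-sizes that depend on the size of a dual solution. We propose a primal-dual algorithm, DART, that needs one round per iteration and no knowledge of the network, of Lipschitz constants or of a dual bound. We show that its iterates converge to a primal-dual solution, and that suboptimality, infeasibility and consensus violation fall below $\epsilon$ within $\cO(1/\epsilon)$ rounds. When the mixing time $\chi$ and the scale of the problem are known, the bound becomes $\cO(\chi N\Theta/\epsilon)$ for $N$ agents and an explicit per-agent constant $\Theta$. We prove a matching lower bound for linear-span methods, and we extend the guarantees to non-smooth constraints.
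\end{abstract}

\section{Introduction}
Consider $N\ge2$ computing nodes, $\cN=\{1,\dots,N\}$, that exchange messages in synchronous rounds $t=1,2,\dots$, and let $\cG^t=(\cN,\mathcal E^t)$ be the directed graph of links available in round $t$. Node $i$ controls a decision $\xi_i\in\R^{n_i}$. It alone knows its cost $\varphi_i=\rho_i+f_i$ and its resource usage $g_i:\R^{n_i}\to\R^m$. Given a closed convex cone $\cK\subseteq\R^m$ with dual cone $\cK^*$, the nodes want to solve
\begin{equation}\label{eq:problem}
\min_{\xi}\ \varphi(\xi)\triangleq\sum_{i\in\cN}\varphi_i(\xi_i)\quad\text{s.t.}\quad g(\xi)\triangleq\sum_{i\in\cN}g_i(\xi_i)\in-\cK .
\end{equation}

\begin{assumption}\label{as:functions}
For each $i\in\cN$, $\rho_i$ is proper, closed and convex, and its prox map is available. The function $f_i$ is convex, and $g_i$ is $\cK$-convex, i.e., $\ip{y,g_i(\cdot)}$ is convex for all $y\in\cK^*$. Both are differentiable on a neighborhood of $\dom\rho_i$. On $\dom\rho_i$, the gradient $\nabla f_i$ and the Jacobian $\mathbf Jg_i$ are Lipschitz with constants $L_{f_i}$ and $L_{g_i}$.
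\end{assumption}
We do not require $g_i$ itself to be Lipschitz, so quadratic constraints on unbounded domains are allowed.

\begin{definition}
Let $\cN_i^{t,\rm in}\triangleq\{j:(j,i)\in\mathcal E^t\}\cup\{i\}$ and $\cN_i^{t,\rm out}\triangleq\{j:(i,j)\in\mathcal E^t\}\cup\{i\}$. We call $\{\cG^t\}$ \emph{$M$-strongly-connected} if the union of $\cG^{lM+1},\dots,\cG^{(l+1)M}$ is strongly connected for every $l\ge0$.
\end{definition}

\begin{assumption}\label{as:comm}
In round $t$, node $i$ hears only from $\cN_i^{t,\rm in}$ and is heard only by $\cN_i^{t,\rm out}$.
\end{assumption}

Problems of this form arise in economic dispatch, in power allocation for wireless networks, and in sparse recovery from distributed data. In such systems communication is often the scarce resource, and no single node knows how well the network mixes or how large the optimal prices are. Our goal is to solve \eqref{eq:problem} in as few rounds as possible, with messages of $\cO(m)$ numbers and without such global information.

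In the rest of this section we recall the splitting method we build on and review earlier work. Section~\ref{sec:algorithm} develops DART, a distributed adaptive reflected method with tracking. Section~\ref{sec:convergence} states and proves the main theorem. Section~\ref{sec:nonsmooth} treats non-smooth data, Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:conclusions} concludes.

\subsection{Preliminary}
To find a zero of $A+F$, where $A$ is maximal monotone and $F$ is monotone and $L$-Lipschitz, the forward-reflected-backward method of Malitsky and Tam~\cite{MT} iterates
\begin{equation}\label{eq:frb}
z^k=(I+\tau A)^{-1}\big(z^{k-1}-\tau(2F(z^{k-1})-F(z^{k-2}))\big),\qquad 0<\tau<\tfrac1{2L}.
\end{equation}
It does not apply directly to the saddle-point (SP) formulation of \eqref{eq:problem}. There, $F$ contains network-wide averages, and it is not globally Lipschitz unless the $g_i$ are affine. We use only the form of \eqref{eq:frb}, together with two standard facts: a maximal monotone operator has a closed graph, and its resolvents are single-valued and everywhere defined.

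\textbf{Notation.} Norms are Euclidean for vectors and spectral for matrices. For a closed convex set $\mathcal S$, we write $\cP_{\mathcal S}$, $d_{\mathcal S}$ and $\iota_{\mathcal S}$ for the projection, distance and indicator functions. A variable without a node index stacks the local variables, and $N\times N$ matrices act blockwise on such stacks. We set $P\triangleq\frac1N\one\one^\top$ and $Q\triangleq I-P$. By the Moreau decomposition,
\begin{equation}\label{eq:dist}
d_\cK(-x)=\max\{\ip{y,x}:\ y\in\cK^*,\ \|y\|\le1\},\qquad x\in\R^m .
\end{equation}

\subsection{Previous Work on Resource Sharing}
Aybat and Yazdandoost Hamedani~\cite{AH} proposed the algorithm DPDA-D for \eqref{eq:problem}, under Assumption~\ref{as:functions} and Lipschitz continuity of each $g_i$. Its $k$-th iteration approximates an average using $q_k$ rounds. Let $\alpha\in(0,1)$ be the mixing rate of the network. Their Theorem~3.1 gives convergence of the iterates and an $\cO(1/K)$ ergodic rate after $K$ \emph{iterations}, provided $\sum_k\alpha^{q_k}(k+1)<\infty$. This condition forces $q_k\ge\log_{1/\alpha}k$ for large $k$. The resulting complexity is $\cO(\frac1\epsilon\log\frac1\epsilon)$ rounds if a bound on $\alpha$ is known, and worse otherwise. The step-sizes use a bound on a dual solution. Without one, and for nonlinear $g_i$, they must lie below a threshold that depends on the unknown solution.

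For undirected time-varying graphs with bounded per-node data, the numbers of rounds compare as follows (see Corollary~\ref{cor:rounds}).
\begin{center}\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lll}
\hline
Known to the nodes & DPDA-D~\cite{AH} & DART\\ \hline
mixing rate and dual bound & $\cO(\frac{N^4}\epsilon\log\frac N\epsilon)$ & $\cO(N^4/\epsilon)$\\
mixing rate only & $\cO(\frac{N^{4.5}}\epsilon\log\frac N\epsilon)$, solution-dependent steps & $\cO(N^4/\epsilon)$\\
neither ($N$ fixed) & e.g., $\cO(\epsilon^{-1-1/p})$, $p\ge1$, solution-dependent steps & $\cO(1/\epsilon)$\\ \hline
\end{tabular}
\end{center}
The dependence on $\epsilon$ is the same for directed graphs.

\subsection{Related Work}
For coupled constraints over \emph{static} undirected networks, an $\cO(1/k)$ rate is shown in~\cite{WWL}, and complexity bounds for affine couplings are derived in~\cite{YNRG}. Over time-varying directed networks, the push-sum dual subgradient method in~\cite{Gu} has rate $\cO(\log k/\sqrt k)$. Recently, Kim and Ahn~\cite{KA} obtained an $\cO(1/k)$ rate for a dual optimality measure with one round per iteration. They assume strongly convex costs, doubly stochastic weights and a strongly connected graph in every round, and their step-size depends on a global smoothness constant.

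For \emph{consensus} problems over time-varying networks, smooth SP problems are solved in~\cite{BRKG} at rates that are optimal up to logarithmic factors. In~\cite{KBGF}, Kovalev et al.\ show that the optimal number of rounds for minimizing a sum of Lipschitz convex functions is proportional to $1/\epsilon$ and to the condition number of the network; see~\cite{DG} for non-smooth SP problems. The method in~\cite{KBGF} needs balanced gossip matrices and parameters computed from global constants, and it does not cover conic constraints or extended-valued costs. In~\cite{CKS}, a parameter-free method with rate $\cO(1/k)$ is given for composite consensus problems on a fixed undirected graph. To our knowledge, no $\cO(1/\epsilon)$ bound was known for \eqref{eq:problem} with gossip or push-sum communication over time-varying graphs, even with all constants known. (Nodes with identifiers and known bounds on $N$ and $M$ could average exactly by flooding all $N$ vectors at each iteration. We do not consider that model.)

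Our ingredients have the following origins. Higher-order dynamic average consensus is due to Zhu and Mart\'inez~\cite{ZM}. Its second-order form was combined with dual averaging in~\cite{LSLD,LZPZS}, for consensus minimization with doubly stochastic weights; we use a push-sum~\cite{KDG,NO} version. Step-sizes driven by the movement of the iterates appear in~\cite{BL,ENV} for bounded domains, and uncoordinated adaptive step-sizes are used for games in~\cite{HAM}. Pulling the iterate toward its starting point when the step-size decreases is the stabilization of~\cite{FHPF}, applied to variational inequalities in~\cite{EN}. We add two things. The first is that only the \emph{cumulative} tracking error matters in \eqref{eq:frb}. The second is a local step-size rule that absorbs both this error and the unbounded Lipschitz constant of $F$.

\section{A Distributed Algorithm for Time-varying Network Topology}\label{sec:algorithm}
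As in~\cite{AH}, we assume that \eqref{eq:problem} has a primal-dual solution.
\begin{assumption}\label{as:existence}
There are $\xi^*\in\dom\varphi$ with $g(\xi^*)\in-\cK$ and $y^*\in\cK^*$ such that
\begin{equation}\label{eq:solution}
\varphi(\xi)+\ip{y^*,g(\xi)}\ge\varphi^*\triangleq\varphi(\xi^*)\qquad\text{for all }\xi .
\end{equation}
\end{assumption}

Node $i$ keeps a price $y_i$ and a transfer variable $w_i$. Let $z_i=(\xi_i,y_i,w_i)\in\cZ_i\triangleq\dom\varphi_i\times\cK^*\times\R^m$, $\cZ\triangleq\prod_i\cZ_i$ and $v_i\triangleq(y_i,w_i)$. For a fixed $\gamma>0$ and $z,z'\in\cZ$, define
\[
\cL(\xi,y,w)\triangleq\varphi(\xi)+\sum_{i\in\cN}\ip{y_i,g_i(\xi_i)}-\gamma\ip{Qw,y},\qquad
\Gap(z,z')\triangleq\cL(\xi,y',w)-\cL(\xi',y,w').
\]
The function $\Gap$ is antisymmetric, and convex in its first argument. A point $z^\#\in\cZ$ is a \emph{saddle point} if $\Gap(z,z^\#)\ge0$ for all $z\in\cZ$.

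\begin{lemma}\label{lem:saddle}
Let $w_i^*\triangleq\frac1\gamma\big(g_i(\xi_i^*)-\frac1Ng(\xi^*)\big)$. Then $\cL(\xi^*,y,w^*)\le\varphi^*$ for all $y\in(\cK^*)^N$, and $z^*\triangleq(\xi^*,\one\otimes y^*,w^*)$ is a saddle point. Conversely, every saddle point $z^\#$ has $y^\#=\one\otimes y^\circ$, where $(\xi^\#,y^\circ)$ is a primal-dual solution of \eqref{eq:problem}.
\end{lemma}
\begin{proof}
Since $Qw^*=w^*$, we have $\cL(\xi^*,y,w^*)=\varphi^*+\frac1N\sum_i\ip{y_i,g(\xi^*)}\le\varphi^*$. Also $\cL(\xi,\one\otimes y^*,w)\ge\varphi^*$ by \eqref{eq:solution}, so $z^*$ is a saddle point. If $z^\#$ is a saddle point, then $\cL(\xi^\#,y^\#,\cdot)$ is bounded below, so $Qy^\#=0$. Testing with consensual prices gives $\varphi(\xi)+\ip{y^\circ,g(\xi)}\ge\varphi(\xi^\#)+\ip{y,g(\xi^\#)}$ for all $\xi$ and all $y\in\cK^*$. The supremum over $y$ shows $g(\xi^\#)\in-\cK$, and $y=0$ gives \eqref{eq:solution} for $(\xi^\#,y^\circ)$.
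\end{proof}

\begin{definition}\label{def:operators}
Let $A_i$ be the subdifferential of $z_i\mapsto\rho_i(\xi_i)+\iota_{\cK^*}(y_i)$, and let $A(z)\triangleq\prod_iA_i(z_i)$. Let $U$ be the isometry $U(y_i,w_i)\triangleq(0,w_i,-y_i)$, applied blockwise. Define
\[
G_i(z_i)\triangleq\big(\nabla f_i(\xi_i)+\mathbf Jg_i(\xi_i)^\top y_i,\ -g_i(\xi_i),\ 0\big),\qquad F(z)\triangleq G(z)+\gamma UQv .
\]
\end{definition}
Each $A_i$ is maximal monotone, and $(I+\tau A_i)^{-1}(z_i)=(\prox_{\tau\rho_i}(\xi_i),\cP_{\cK^*}(y_i),w_i)$. On $\cZ$, the function $\cL$ is convex in $(\xi,w)$ and affine in $y$. The subgradient inequality therefore gives
\begin{equation}\label{eq:gap}
\Gap(z,z')\le\ip{s+F(z),\,z-z'}\qquad\text{for all }z,z'\in\cZ,\ s\in A(z).
\end{equation}

The only part of $F$ that is not local is the average $Pv$. To estimate it, the nodes multiply their messages in round $t$ by a matrix $V^t$. Let $W^{t,t'}\triangleq V^tV^{t-1}\cdots V^{t'+1}$.
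\begin{assumption}\label{as:mixing}
Each $V^t$ is nonnegative and column stochastic with positive diagonal, and $V_{ij}^t=0$ for $j\notin\cN_i^{t,\rm in}$. There are $\Gamma\ge1$ and $\alpha\in(0,1)$, which the nodes need not know, such that
\[
\big\|\diag(W^{t,0}\one)^{-1}W^{t,t'}-P\big\|\le\Gamma\alpha^{t-t'}\qquad\text{for all }t>t'\ge0 .
\]
We call $\chi\triangleq\lceil\log(4\Gamma)/\log(1/\alpha)\rceil$ the \emph{mixing time}.
\end{assumption}

DPDA-D uses more and more rounds in order to make its averaging errors summable. DART, shown in Fig.~\ref{fig:alg}, uses a fixed number $q\ge1$ of rounds per iteration. It maintains an estimate $p^k$ of the running sum $\sum_{j\le k}Pv^j$ and substitutes $p^k-p^{k-1}$ for $Pv^k$. The errors then telescope, so they need not be absolutely summable. The step-size of node $i$ is $1/(c_i\mu_i^k)$, where $\mu_i^k$ is kept above both the node's past squared movement and its squared distance from the start. When $\mu_i^k=\mu_i^{k-1}$, Steps 1 and 2 reduce to \eqref{eq:frb} with $F$ replaced by its estimate $\hat F$.

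\begin{figure}[ht]
\centering
\fbox{\parbox{0.96\textwidth}{\small
\textbf{Algorithm DART} $(\xi^0,q,\gamma,\{c_i,\mu_i^0\}_{i\in\cN})$ \hfill default: $q=\gamma=c_i=\mu_i^0=1$\\[1mm]
Initialization: $z_i^0=(\xi_i^0,0,0)$, \ $S_i^0=0$, \ $a_i^0=b_i^0=p_i^0=0\in\R^{2m}$, \ $\pi_i^0=1$, \ $\hat F_i^{-1}=\hat F_i^0=G_i(z_i^0)$.\\[1mm]
Iteration $k\ge1$, at each node $i\in\cN$:
\begin{enumerate}
\item Set $d_i^k=2\hat F_i^{k-1}-\hat F_i^{k-2}$ and $\theta_i^k=\mu_i^{k-1}(z_i^{k-1}-z_i^0)-d_i^k/c_i$. For $\mu>0$, write
\[z_i(\mu)\triangleq\big(I+\tfrac1{c_i\mu}A_i\big)^{-1}\big(z_i^0+\theta_i^k/\mu\big).\]
\item Start from $\mu=\max\{\mu_i^{k-1},S_i^{k-1}\}$ and, while $\|z_i(\mu)-z_i^0\|^2>\mu$, double $\mu$.\\ Set $\mu_i^k=\mu$, \ $z_i^k=z_i(\mu)$ \ and \ $S_i^k=S_i^{k-1}+\|z_i^k-z_i^{k-1}\|^2$.
\item Set $\tilde a_i=a_i^{k-1}+v_i^k-v_i^{k-1}$. Using $q$ rounds, compute with $W=W^{kq,(k-1)q}$
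\[a^k=W\tilde a,\qquad b^k=W(b^{k-1}+\tilde a),\qquad \pi^k=W\pi^{k-1}.\]
\item Set $p_i^k=b_i^k/\pi_i^k$ \ and \ $\hat F_i^k=G_i(z_i^k)+\gamma U(v_i^k-p_i^k+p_i^{k-1})$.
\end{enumerate}}}
\caption{Distributed Adaptive Reflected method with Tracking (DART). Only Step 3 communicates, and each message has $4m+1$ entries.}\label{fig:alg}
\end{figure}

\subsection{Mixing matrices}
Assumption~\ref{as:mixing} holds in both network models treated in~\cite{AH}. Let $\{\cG^t\}$ be $M$-strongly-connected.

\subsubsection{Undirected $\{\cG^t\}$}
Suppose $V^t$ is doubly stochastic, with $V^t_{ij}\ge\zeta>0$ for $j\in\cN_i^{t,\rm in}$ and $V^t_{ij}=0$ otherwise. Then $W^{t,0}\one=\one$, and $\|W^{t,t'}-P\|\le\frac87\alpha^{t-t'}$ with $\alpha=(1-\frac\zeta{2N^2})^{1/(2M)}$; see \cite{NOOT} and \cite[Section~2.1.1]{AH}. Hence $\chi=\cO(MN^2/\zeta)$. Metropolis weights have $\zeta\ge1/N$, so $\chi=\cO(MN^3)$.

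\subsubsection{Directed $\{\cG^t\}$}
The push-sum weights are $V^t_{ij}=1/|\cN_j^{t,\rm out}|$ for $j\in\cN_i^{t,\rm in}$ and $V_{ij}^t=0$ otherwise. The next lemma is essentially from~\cite{NO}; the Appendix contains a proof in the form we need.
\begin{lemma}\label{lem:pushsum}
Let $\delta=N^{-NM}$. The push-sum weights satisfy Assumption~\ref{as:mixing} with $\Gamma=4\sqrt N/\delta$ and $\alpha=(1-\delta)^{1/(NM)}$.
\end{lemma}

\section{Convergence of Algorithm DART}\label{sec:convergence}
Let $C_{g_i}\triangleq\|\mathbf Jg_i(\xi_i^0)\|$, and define
\begin{equation}\label{eq:constants}
\Omega\triangleq1+\frac{3\Gamma\alpha^q}{(1-\alpha^q)^2},\qquad
\beta_i\triangleq\mu_i^0+\frac{2(L_{f_i}+C_{g_i}+\gamma\Omega)}{c_i}+\frac{304L_{g_i}^2}{c_i^2}.
\end{equation}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:functions}--\ref{as:mixing} hold. Run DART from any $\xi^0\in\dom\varphi$, with any integer $q\ge1$ and any $\gamma,c_i,\mu_i^0>0$. With $z^*$ as in Lemma~\ref{lem:saddle}, take any $R>0$ such that $R\ge\max_i\|z_i^*-z_i^0\|$, and set
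\[
\Lambda\triangleq39\sum_{i\in\cN}c_i\,(6R^2+\beta_i)^2 .
\]
\begin{enumerate}
\item[(i)] Over the entire run, node $i$ doubles $\mu$ at most $\frac12\log_2\frac{152\Lambda}{c_i(\mu_i^0)^2}$ times, and its step-sizes stay bounded away from zero.
\item[(ii)] The sequence $(\xi^k,y^k)$ converges to $(\xi^\#,\one\otimes y^\circ)$, where $(\xi^\#,y^\circ)$ is a primal-dual solution of \eqref{eq:problem}.
\item[(iii)] For every $K\ge1$, that is, after $qK$ rounds, the averages $\bar\xi^K=\frac1K\sum_{k=1}^K\xi^k$ and $\bar y^K=\frac1K\sum_{k=1}^Ky^k$ satisfy
\begin{align}
R\,d_\cK\big(-g(\bar\xi^K)\big)+\gamma R\sum_{i\in\cN}\Big\|\bar y_i^K-\frac1N\sum_{j\in\cN}\bar y_j^K\Big\|&\le\frac\Lambda K,\label{eq:infeas}\\
|\varphi(\bar\xi^K)-\varphi^*|&\le\frac\Lambda K.\label{eq:subopt}
\end{align}
\end{enumerate}
\end{theorem}

\begin{remark}
No condition ties the parameters to the problem or to the network, and the algorithm does not use $R$ or $K$. Each iteration evaluates $G_i$ once. By (i), it also evaluates one resolvent, apart from finitely many extra evaluations in total. We have not optimized the numerical constants.
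\end{remark}

Call $\xi$ an \emph{$\epsilon$-solution} if $|\varphi(\xi)-\varphi^*|\le\epsilon$ and $\|y^*\|\,d_\cK(-g(\xi))\le\epsilon$. Let $L_f,L_g,C_g$ be upper bounds on $L_{f_i},L_{g_i},C_{g_i}$ for all $i$, and let $X,B,\sigma>0$ satisfy
\begin{equation}\label{eq:scales}
\|\xi_i^*-\xi_i^0\|\le X,\qquad\|y^*\|\le B,\qquad\big\|g_i(\xi_i^*)-\tfrac1Ng(\xi^*)\big\|\le\sigma\qquad(i\in\cN).
\end{equation}

\begin{corollary}\label{cor:rounds}
DART computes an $\epsilon$-solution in $q\lceil\Lambda/\epsilon\rceil$ rounds. For $\epsilon\le\Lambda$ this gives the following bounds.

(CASE 1: no problem constant is known.) Let $\gamma=c_i=\mu_i^0=1$. Then $\cO\big(N\Gamma^2(1-\alpha)^{-4}/\epsilon\big)$ rounds suffice for $q=1$, and $\cO(\chi N/\epsilon)$ rounds suffice for $q=\chi$. The hidden factors are polynomials in $L_f,L_g,C_g,X,B,\sigma$.

(CASE 2: these six constants and $\chi$ are known.) Let
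\[
\Theta\triangleq(L_f+BL_g)X^2+B(C_gX+\sigma).
\]
Replace each $g_i$ by $\frac BXg_i$, and take $q=\chi$, $\gamma=B\sigma/X^2$, $\mu_i^0=X^2$ and $c_i=\Theta/X^4$. Then $\cO(\chi N\Theta/\epsilon)$ rounds suffice, with an absolute hidden constant.
\end{corollary}
\begin{proof}
The first claim follows from (iii), because $R\ge\|y^*\|$. For $q=\chi$ we have $\alpha^q\le\Gamma\alpha^q\le\frac14$, so $\Omega\le\frac73$. In CASE 1, $R^2=X^2+B^2+\sigma^2$ gives $\Lambda=\cO(N\Omega^2)$.

In CASE 2 the rescaled problem has the dual solution $\frac XBy^*$ and $\|w_i^*\|\le X$, so we may take $R=\sqrt3X$. Moreover,
\[
L_f+\tfrac BXC_g+\gamma\Omega\le\tfrac73\,\Theta/X^2,\qquad \tfrac BXL_g/c_i\le X .
\]
Thus $\beta_i\le310X^2$ and $\Lambda\le39\cdot328^2N\Theta$. In the original units, the first term of \eqref{eq:infeas} equals $\sqrt3B\,d_\cK(-g(\bar\xi^K))$.
\end{proof}

\begin{remark}
With Metropolis weights and fixed $M$, $\chi N/\epsilon=\cO(N^4/\epsilon)$, as in the table of Section~1.2. The constants in the arXiv version of~\cite{AH} do not involve $\sigma$, because the proof there uses a saddle point with zero $w$-component. Such a point requires $g_i(\xi_i^*)\in-\cK$ for every $i$, which fails in general. In the comparison we treat $\sigma$ as one more bounded per-node quantity.
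\end{remark}

\subsection{Auxiliary results to prove Theorem~\ref{thm:main}}
Let $\Delta^k\triangleq z^k-z^{k-1}$. By the definition of the resolvent, in iteration $k$,
\begin{equation}\label{eq:inclusion}
c_i\big(\theta_i^k-\mu(z_i(\mu)-z_i^0)\big)\in A_i(z_i(\mu))\qquad\text{for all }\mu>0 .
\end{equation}
For $\mu=\mu_i^k$, this provides $s_i^k\in A_i(z_i^k)$ such that
\begin{equation}\label{eq:step}
s_i^k+d_i^k=-c_i\big[\mu_i^{k-1}\Delta_i^k+(\mu_i^k-\mu_i^{k-1})(z_i^k-z_i^0)\big].
\end{equation}

\begin{definition}
For $k\ge0$, with empty sums equal to zero, let
\[
D_i^k\triangleq\sum_{j=1}^k\Big[\mu_i^{j-1}\|\Delta_i^j\|^2+(\mu_i^j-\mu_i^{j-1})\|z_i^j-z_i^0\|^2\Big],\qquad
\nu_i^k\triangleq\sqrt{(\mu_i^0)^2+19D_i^k},
\]
and let $e^k\triangleq\sum_{j=1}^k(F(z^j)-d^j)$ be the cumulative error of the search directions.
\end{definition}

The quantity $D_i^k$ will enter the gap bound with a negative sign. The first lemma shows that it grows quadratically in both $\mu_i^k$ and $S_i^k$. The lemma concerns a single node and holds for arbitrary directions $d_i^k$, which is why the nodes need not coordinate their step-sizes.

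\begin{lemma}\label{lem:local}
The loop in Step 2 terminates. For all $k\ge0$, we have $\|z_i^k-z_i^0\|^2\le\mu_i^k\le\nu_i^k$ and $S_i^k\le\nu_i^k$.
\end{lemma}
\begin{proof}
We drop the index $i$. Within one iteration, let $x=z(\mu)-z^0$ and $x'=z(2\mu)-z^0$. Monotonicity and \eqref{eq:inclusion} give $\ip{2x'-x,x-x'}\ge0$. Hence $\|x\|^2+2\|x'\|^2\le3\|x\|\|x'\|$, which means
\begin{equation}\label{eq:doubling}
\|x'\|\le\|x\|\le2\|x'\| .
\end{equation}
By the first inequality the loop terminates. Write $r_k=\|z^k-z^0\|$. By construction, $\mu^k$ is nondecreasing, $r_k^2\le\mu^k$ and $S^{k-1}\le\mu^k$. Consequently $S^k\le S^{k-1}+(r_k+r_{k-1})^2\le5\mu^k$, and also $S^0\le5\mu^0$. It follows that
\[
(S^k)^2-(S^{k-1})^2=2S^{k-1}\|\Delta^k\|^2+\|\Delta^k\|^4\le10\mu^{k-1}\|\Delta^k\|^2+\|\Delta^k\|^4 .
\]
If $r_k^2\le4\mu^{k-1}$, then $\|\Delta^k\|^2\le9\mu^{k-1}$. Otherwise $r_{k-1}\le\frac12r_k$ and $\mu^k-\mu^{k-1}\ge\frac34r_k^2$, so
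\[
\|\Delta^k\|^4\le\tfrac{81}{16}r_k^4\le\tfrac{27}4(\mu^k-\mu^{k-1})r_k^2 .
\]
In both cases $(S^k)^2-(S^{k-1})^2\le19(D^k-D^{k-1})$. Summing gives $S^k\le\nu^k$.

We prove $\mu^k\le\nu^k$ by induction; equality holds at $k=0$. If iteration $k$ has no doubling, then $\mu^k=\max\{\mu^{k-1},S^{k-1}\}\le\nu^{k-1}\le\nu^k$. Otherwise the value $\mu^k/2$ was rejected, and the second inequality in \eqref{eq:doubling} gives $r_k^2\ge\mu^k/8$. Then
\[
(\mu^k)^2-(\mu^{k-1})^2\le2\mu^k(\mu^k-\mu^{k-1})\le16(\mu^k-\mu^{k-1})r_k^2\le(\nu^k)^2-(\nu^{k-1})^2 .\qedhere
\]
\end{proof}

The second lemma bounds the cumulative error by the movement of the iterates.

\begin{lemma}\label{lem:error}
For $k\ge1$, write $e^k=G(z^k)-G(z^{k-1})+\tilde e^k$. Then for all $K\ge k\ge1$ and $i\in\cN$,
\begin{align}
\|G_i(z_i^k)-G_i(z_i^{k-1})\|&\le\Big(L_{f_i}+C_{g_i}+2L_{g_i}\sqrt{\nu_i^K}\Big)\|\Delta_i^k\|,\label{eq:localerr}\\
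\sum_{j=1}^K\|\tilde e^j\|^2&\le\gamma^2\Omega^2\sum_{l\in\cN}S_l^K .\label{eq:neterr}
\end{align}
Moreover, $F$ is Lipschitz on bounded subsets of $\cZ$.
\end{lemma}
\begin{proof}
Let $z_i,z_i'\in\cZ_i$ lie within distance $r$ of $z_i^0$. Then $\|y_i\|\le r$, and $\|\mathbf Jg_i\|\le C_{g_i}+L_{g_i}r$ on the segment $[\xi_i,\xi_i']$. The difference $G_i(z_i)-G_i(z_i')$ is the sum of
\begin{gather*}
\big(\nabla f_i(\xi_i)-\nabla f_i(\xi_i')+(\mathbf Jg_i(\xi_i)-\mathbf Jg_i(\xi_i'))^\top y_i,\ 0,\ 0\big)\quad\text{and}\\
\big(\mathbf Jg_i(\xi_i')^\top(y_i-y_i'),\ g_i(\xi_i')-g_i(\xi_i),\ 0\big).
\end{gather*}
Their norms are at most $(L_{f_i}+L_{g_i}r)\|z_i-z_i'\|$ and $(C_{g_i}+L_{g_i}r)\|z_i-z_i'\|$. This proves the last claim. It also proves \eqref{eq:localerr}, because Lemma~\ref{lem:local} allows $r^2=\nu_i^K$.

Next, induction on Step 3 gives $\pi^k=W^{kq,0}\one$ and
\[
a^k=\sum_{j=1}^kW^{kq,(j-1)q}(v^j-v^{j-1}),\qquad b^k=\sum_{j=1}^k(k-j+1)W^{kq,(j-1)q}(v^j-v^{j-1}).
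\]
Since $v^0=0$, we also have $\sum_{j=1}^kv^j=\sum_{j=1}^k(k-j+1)(v^j-v^{j-1})$. Let $\eta^k\triangleq p^k-\sum_{j=1}^kPv^j$, with $\eta^0=\eta^{-1}=0$. Assumption~\ref{as:mixing} yields
\[
\|\eta^k\|\le\sum_{j=1}^k(k-j+1)\,\Gamma\alpha^{q(k-j+1)}\|\Delta^j\| .
\]
Young's convolution inequality and $\sum_{l\ge1}l\alpha^{ql}=\alpha^q/(1-\alpha^q)^2$ then give
\begin{equation}\label{eq:eta}
\Big(\sum_{k=1}^K\|\eta^k\|^2\Big)^{1/2}\le\frac{\Gamma\alpha^q}{(1-\alpha^q)^2}\Big(\sum_{k=1}^K\|\Delta^k\|^2\Big)^{1/2}.
\end{equation}
By Step 4 and the initialization, $F(z^j)-\hat F^j=\gamma U(\eta^j-\eta^{j-1})$ for $j\ge0$. By Step 1 and $\hat F^{-1}=\hat F^0$, we have $\sum_{j=1}^kd^j=\hat F^{k-1}+\sum_{j=1}^{k-1}\hat F^j$. Therefore $e^k=F(z^k)-F(z^{k-1})+\gamma U(2\eta^{k-1}-\eta^{k-2})$, that is,
\[
\tilde e^k=\gamma U\big(Q(v^k-v^{k-1})+2\eta^{k-1}-\eta^{k-2}\big).
\]
Now \eqref{eq:neterr} follows from \eqref{eq:eta}, the triangle inequality and $\sum_{k\le K}\|\Delta^k\|^2=\sum_lS_l^K$.
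\end{proof}

The last lemma combines these estimates through summation by parts. For $u\in\cZ$, let
\[
\Phi_k(u)\triangleq\sum_{i\in\cN}\frac{c_i\mu_i^k}2\Big(\|z_i^k-u_i\|^2-\|z_i^0-u_i\|^2\Big)-\ip{e^k,z^k-u}.
\]

\begin{lemma}\label{lem:gap}
For all $u\in\cZ$ and $k,K\ge1$,
\begin{gather}
\Gap(z^k,u)\le\Phi_{k-1}(u)-\Phi_k(u)-\ip{e^{k-1},\Delta^k}-\sum_{i\in\cN}\frac{c_i}2(D_i^k-D_i^{k-1}),\label{eq:onestep}\\
\sum_{k=1}^K\Gap(z^k,u)+\frac1{152}\sum_{i\in\cN}c_i(\nu_i^K)^2\le39\sum_{i\in\cN}c_i\big(\|u_i-z_i^0\|^2+\beta_i\big)^2 .\label{eq:master}
\end{gather}
\end{lemma}
\begin{proof}
Take the inner product of \eqref{eq:step} with $z_i^k-u_i$, and use
\[
-2\ip{z_i^k-x,z_i^k-u_i}=\|x-u_i\|^2-\|z_i^k-u_i\|^2-\|z_i^k-x\|^2
\]
for $x=z_i^{k-1}$ and for $x=z_i^0$. This gives
\begin{align*}
\tfrac2{c_i}\ip{s_i^k+d_i^k,z_i^k-u_i}={}&\mu_i^{k-1}\|z_i^{k-1}-u_i\|^2-\mu_i^k\|z_i^k-u_i\|^2\\
&+(\mu_i^k-\mu_i^{k-1})\|z_i^0-u_i\|^2-(D_i^k-D_i^{k-1}).
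\end{align*}
Since $F(z^k)-d^k=e^k-e^{k-1}$, we also have
\[
\ip{F(z^k)-d^k,z^k-u}=\ip{e^k,z^k-u}-\ip{e^{k-1},z^{k-1}-u}-\ip{e^{k-1},\Delta^k}.
\]
These two identities and \eqref{eq:gap} imply \eqref{eq:onestep}.

Fix $K$, and write $\nu_i=\nu_i^K$ and $\omega_i=\|u_i-z_i^0\|^2$. Let $h^k=-\Delta^{k+1}$ for $k<K$, and let $h^K=z^K-u$. We sum \eqref{eq:onestep}, using $\Phi_0(u)=0$, $e^0=0$ and $\mu_i^K\le\nu_i$, to obtain
\begin{equation}\label{eq:summed}
\sum_{k=1}^K\Gap(z^k,u)\le\sum_{i\in\cN}\frac{c_i}2\big(\nu_i\omega_i-D_i^K\big)+\sum_{k=1}^K\ip{e^k,h^k}.
\end{equation}
By Lemma~\ref{lem:local}, $\sum_k\|h_i^k\|^2\le S_i^K+2\mu_i^K+2\omega_i$, so $\frac12\big(S_i^K+\sum_k\|h_i^k\|^2\big)\le2\nu_i+\omega_i$. We apply the Cauchy--Schwarz inequality and $xx'\le\frac12(x^2+x'^2)$ to the two parts of $e^k$, node by node for \eqref{eq:localerr} and over the whole network for \eqref{eq:neterr}. The result is
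\begin{align*}
\sum_{k=1}^K\ip{e^k,h^k}&\le\sum_{i\in\cN}\big(L_{f_i}+C_{g_i}+2L_{g_i}\sqrt{\nu_i}+\gamma\Omega\big)(2\nu_i+\omega_i)\\
&\le\sum_{i\in\cN}c_i\Big(\frac{\beta_i}2+\frac{\nu_i}{152}\Big)(2\nu_i+\omega_i),
\end{align*}
where we used \eqref{eq:constants} and $2L_{g_i}\sqrt{\nu_i}\le c_i\nu_i/152+152L_{g_i}^2/c_i$. Also $D_i^K\ge(\nu_i^2-\beta_i^2)/19$, because $\mu_i^0\le\beta_i$. Thus the contribution of node $i$ to the right side of \eqref{eq:summed}, divided by $c_i$, is at most
\begin{align*}
\frac{\nu_i\omega_i}2+\Big(\frac{\beta_i}2+\frac{\nu_i}{152}\Big)(2\nu_i+\omega_i)-\frac{\nu_i^2-\beta_i^2}{38}
&\le(\omega_i+\beta_i)\nu_i+(\omega_i+\beta_i)^2-\frac{\nu_i^2}{76}\\
&\le39(\omega_i+\beta_i)^2-\frac{\nu_i^2}{152}.
\end{align*}
The last step uses $x\nu_i\le38x^2+\nu_i^2/152$. This proves \eqref{eq:master}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We first bound the iterates and the step-sizes, then prove convergence, and finally derive the rates.

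\subsubsection{Boundedness of the iterate sequence}
Take $u=z^*$ in \eqref{eq:master}. Every gap is nonnegative by Lemma~\ref{lem:saddle}, so $c_i(\nu_i^K)^2\le152\Lambda$ for all $i$ and $K$. By Lemma~\ref{lem:local},
\begin{equation}\label{eq:bounded}
\max\big\{\|z_i^K-z_i^0\|^2,\ \mu_i^K,\ S_i^K\big\}\le\sqrt{152\Lambda/c_i}\qquad\text{for all }K .
\end{equation}
Since $\mu$ starts at $\mu_i^0$ and never decreases, (i) follows.

\subsubsection{Convergence of iterates}
By \eqref{eq:bounded}, $\{z^k\}$ is bounded, each $\mu_i^k$ increases to a finite limit, and $\sum_k\|\Delta^k\|^2<\infty$. Lemma~\ref{lem:error} then gives $\sum_k\|e^k\|^2<\infty$. Using \eqref{eq:step}, we get
\[
s^k+F(z^k)=(s^k+d^k)+(e^k-e^{k-1})\to0 .
\]
The sequence $\{F(z^k)\}$ is bounded by Lemma~\ref{lem:error}, so $(z^k,s^k)$ converges along a subsequence to some $(z^\#,s^\#)$. The graph of $A$ is closed, so $s^\#\in A(z^\#)$; in particular, $z^\#\in\cZ$. Continuity of $F$ on $\cZ$ gives $s^\#+F(z^\#)=0$. By \eqref{eq:gap} and the antisymmetry of $\Gap$, the point $z^\#$ is a saddle point.

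Now \eqref{eq:onestep} with $u=z^\#$ yields
\[
\Phi_k(z^\#)\le\Phi_{k-1}(z^\#)+\|e^{k-1}\|\,\|\Delta^k\| .
\]
The last term is summable and $\Phi_k(z^\#)$ is bounded, so $\Phi_k(z^\#)$ converges. Since $e^k\to0$ and each $\mu_i^k$ converges, $\sum_ic_i\mu_i^k\|z_i^k-z_i^\#\|^2$ converges too. Its limit along the subsequence is zero, and $\mu_i^k\ge\mu_i^0>0$. Hence $z^k\to z^\#$, and Lemma~\ref{lem:saddle} gives (ii).

\subsubsection{Convergence rate}
Fix $K$, and let $\bar z=(\bar\xi,\bar y,\bar w)=\frac1K\sum_{k=1}^Kz^k$. Consider $u=(\xi^*,\one\otimes\hat y,w^*+\hat w)$, where $\hat y\in\cK^*$, $\|\hat y-y^*\|\le R$ and $\|\hat w_i\|\le R$ for all $i$. Then $\|u_i-z_i^0\|^2\le(1+\sqrt2)^2R^2\le6R^2$. Jensen's inequality and \eqref{eq:master} give $\Gap(\bar z,u)\le\Lambda/K$. Since $\cL(\xi^*,\bar y,w^*)\le\varphi^*$, it follows that
\begin{equation}\label{eq:test}
\varphi(\bar\xi)-\varphi^*+\ip{\hat y,g(\bar\xi)}+\gamma\ip{\hat w,Q\bar y}\le\Lambda/K .
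\end{equation}
Choose $\hat y=y^*+Ry'$, where $y'$ attains the maximum in \eqref{eq:dist} for $x=g(\bar\xi)$, and maximize over $\hat w$. In view of \eqref{eq:solution}, this gives \eqref{eq:infeas}.

The choice $\hat y=0$, $\hat w=0$ is admissible because $\|y^*\|\le R$, and it gives $\varphi(\bar\xi)-\varphi^*\le\Lambda/K$. Finally, \eqref{eq:solution}, \eqref{eq:dist} and \eqref{eq:infeas} give
\[
\varphi(\bar\xi)-\varphi^*\ge-\ip{y^*,g(\bar\xi)}\ge-R\,d_\cK(-g(\bar\xi))\ge-\Lambda/K .
\]
This proves \eqref{eq:subopt} and completes the proof. \qed

\section{A Variant for Non-smooth Data}\label{sec:nonsmooth}
If the nodes can solve local subproblems exactly, as in ADMM, smoothness is unnecessary. Suppose only that each $\varphi_i$ is proper, closed and convex, and that each $g_i$ is continuous and $\cK$-convex. Let $\ell_i(\xi_i,y_i)\triangleq\varphi_i(\xi_i)+\ip{y_i,g_i(\xi_i)}$. In Definition~\ref{def:operators}, set $G_i\triangleq0$ and
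\begin{equation}\label{eq:newA}
A_i(z_i)\triangleq\partial_{\xi_i}\ell_i(\xi_i,y_i)\times\big(\partial\iota_{\cK^*}(y_i)-g_i(\xi_i)\big)\times\{0\}
\end{equation}
for $z_i\in\cZ_i$, with $A_i(z_i)=\emptyset$ elsewhere. The operator associated in this way with a closed proper convex-concave function is maximal monotone \cite[Corollary~37.5.2]{R70}. Its resolvent is one step of the proximal method of multipliers~\cite{R76}: $(I+\tau A_i)^{-1}(z_i)=\big(\xi_i^+,\cP_{\cK^*}(y_i+\tau g_i(\xi_i^+)),w_i\big)$, where
\[
\xi_i^+=\argmin_x\Big\{\varphi_i(x)+\tfrac1{2\tau}\big\|\cP_{\cK^*}(y_i+\tau g_i(x))\big\|^2+\tfrac1{2\tau}\|x-\xi_i\|^2\Big\}.
\]

\begin{theorem}\label{thm:nonsmooth}
Under Assumptions~\ref{as:comm}--\ref{as:mixing}, this variant satisfies Theorem~\ref{thm:main} and Corollary~\ref{cor:rounds} with $L_{f_i}$, $L_{g_i}$ and $C_{g_i}$ replaced by $0$. In CASE 2 it computes an $\epsilon$-solution in $\cO(\chi NB\sigma/\epsilon)$ rounds.
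\end{theorem}
\begin{proof}
Section~\ref{sec:convergence} uses Assumption~\ref{as:functions} only through maximal monotonicity of $A_i$, inequality \eqref{eq:gap}, and the Lipschitz estimate for $G_i$, which is now trivial. For $s_i\in A_i(z_i)$ and $z_i'\in\cZ_i$, the subgradient inequality gives $\ell_i(\xi_i,y_i')-\ell_i(\xi_i',y_i)\le\ip{s_i,z_i-z_i'}$. Summing over $i$ and adding the identity $\gamma\ip{Qw',y}-\gamma\ip{Qw,y'}=\ip{\gamma UQv,z-z'}$ gives \eqref{eq:gap}.
\end{proof}

\section{A Lower Bound on the Number of Communication Rounds}\label{sec:lower}
We now show that the bounds in CASE 2 cannot be improved in general by more than a constant factor. The argument adapts to \eqref{eq:problem} the chain construction of~\cite{AS} and the rotating star of~\cite{KGGR,KBGF}. We use instances with $\cK=\{0\}$, $n_i=m$, $f_i=0$, $g_i(\xi_i)=\xi_i-r_i$ and $\xi^0=0$.

\begin{definition}
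In a \emph{linear-span method}, node $i$ holds a subspace $\cM_i\subseteq\R^m$, initially spanned by $r_i$. Between rounds it may, any finite number of times, enlarge $\cM_i$ by a vector $\prox_{\tau\rho_i}(x)$ with $x\in\cM_i$ and $\tau>0$. Round $t$ simultaneously replaces each $\cM_i$ by $\sum_{j\in\cN_i^{t,\rm in}}\cM_j$. The output satisfies $\xi_i\in\cM_i$.
\end{definition}
On these instances, DPDA-D and both versions of DART are linear-span methods.

\begin{theorem}\label{thm:lower}
Let $N=3n$, let $T\ge n$ be an integer, and let $B,\sigma>0$. There are connected undirected graphs $\{\cG^t\}$ whose Metropolis weights satisfy Assumption~\ref{as:mixing} with $\chi\le2N$, and an instance satisfying Assumptions~\ref{as:functions} and~\ref{as:existence} and \eqref{eq:scales} with $X=\sigma$ and $\Theta=2B\sigma$, such that the output of every linear-span method after $T$ rounds obeys
\[
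|\varphi(\xi)-\varphi^*|\ge\frac{N^2B\sigma}{45\,T}\ge\frac{\chi NB\sigma}{90\,T}.
\]
\end{theorem}
\begin{proof}
Split $\cN$ into groups $\cN_1$, $\cN_2$ and $\cN_0$ of size $n$, and call the nodes of $\cN_0$ relays. Let $\cG^t$ be a star whose center cycles through the relays. Its Laplacian $\mathbf L^t$ has eigenvalues $0$, $1$ and $N$, and its Metropolis matrix is $V^t=I-\mathbf L^t/N$. So Assumption~\ref{as:mixing} holds with $\Gamma=1$ and $\alpha=1-1/N$, and $\chi\le\lceil N\log4\rceil\le2N$.

Let $m$ be the least odd integer with $(m-2)n\ge T$; then $3\le m\le5T/n$. Put $\kappa=\sigma/\sqrt m$ and $\lambda=B/\sqrt m$. With $l$ ranging over $1,\dots,\frac{m-1}2$, define
\[
\mathcal S_1=\{x\in\R^m:x_{2l-1}+x_{2l}=0\ \forall l\},\qquad \mathcal S_2=\{x\in\R^m:x_1=0,\ x_{2l}+x_{2l+1}=0\ \forall l\}.
\]
On $\cN_1$, let $\rho_i(x)=\iota_{\mathcal S_1}(x)+\lambda|x_m|$ and $r_i=(\kappa,0,\dots,0)$. On $\cN_2$, let $\rho_i=\iota_{\mathcal S_2}$ and $r_i=0$. On $\cN_0$, let $\rho_i=\iota_{\{0\}}$ and $r_i=0$.

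Let $\xi_i^*$ equal $\kappa(1,-1,\dots,-1,1)$ on $\cN_1$, $\kappa(0,1,-1,\dots,1,-1)$ on $\cN_2$, and $0$ on $\cN_0$. Then $g(\xi^*)=0$ and $\varphi(\xi^*)=n\lambda\kappa$. For $y^*=-\lambda\one$ and any $\xi\in\dom\varphi$,
\[
\varphi(\xi)+\ip{y^*,g(\xi)}=\lambda\sum_{i\in\cN_1}\big(|\xi_{i,m}|-\xi_{i,m}\big)+n\lambda\kappa\ge n\lambda\kappa .
\]
Hence $(\xi^*,y^*)$ is a primal-dual solution and $\varphi^*=nB\sigma/m$. The bounds \eqref{eq:scales} hold with $X=\sigma$. Since $L_f=L_g=0$ and $C_g=1$, we have $\Theta=2B\sigma$.

For $1\le j\le m-1$, let $\cH_j$ be the space of vectors supported on the first $j$ coordinates. Each prox map acts separately on the blocks of coordinates that define it, and sends a zero block to zero. So the nodes of $\cN_1$ preserve $\cH_j$ for even $j$, those of $\cN_2$ preserve $\cH_j$ for odd $j$, and the relays preserve every $\cH_j$. Initially all $\cM_i\subseteq\cH_1$. Let $T_j\in\{0,1,\dots,\infty\}$ be the least number of rounds after which, counting the local steps that follow, some $\cM_i\not\subseteq\cH_j$.

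We claim that $T_{j+1}\ge T_j+n+1$ for $j\le m-2$; we may assume $T_j<\infty$. Communication cannot create the first vector outside $\cH_j$. So just before round $T_j+1$, such vectors are held only in the one group that does not preserve $\cH_j$. The centers of the next $n$ rounds are distinct relays, and a leaf hears only from the current center. By induction over these rounds, each center still has its subspace inside $\cH_j$ when it transmits. Hence the other non-relay group stays inside $\cH_j$ through round $T_j+n$ and the local steps that follow. All remaining nodes preserve $\cH_{j+1}$, which proves the claim.

It follows that $T_{m-1}\ge(m-2)(n+1)>T$. After $T$ rounds, the last coordinate of every $\xi_i$ is therefore zero, and $\varphi(\xi)\in\{0,+\infty\}$. Thus $|\varphi(\xi)-\varphi^*|\ge nB\sigma/m\ge n^2B\sigma/(5T)$.
\end{proof}

\begin{remark}
As in~\cite{KBGF}, the dimension $m$ of the hard instance grows with $T$, and $\chi$ is of order $N$. The theorem does not rule out faster methods for fixed $m$ or for particular networks.
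\end{remark}

\section{Conclusions}\label{sec:conclusions}
We have shown that conic resource sharing problems over time-varying directed networks can be solved to accuracy $\epsilon$ in $\cO(1/\epsilon)$ communication rounds, with convergent iterates, one round per iteration and no knowledge of problem or network constants. When the constants are known, the bound matches a lower bound for linear-span methods.

Several questions remain. With $q=1$ and default parameters our constant scales as $(1-\alpha)^{-4}$, and we do not know whether linear dependence on $\chi$ is possible when $\chi$ is unknown. On general directed graphs, the worst-case bound on the mixing time of push-sum is still exponential in $N$. Finally, the message $b_i^k$ is a running sum that can grow linearly in $k$, so the behavior of DART under quantization, and its numerical performance in general, deserve study.

\begin{thebibliography}{99}\small
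\bibitem{AS} Y.~Arjevani and O.~Shamir, \emph{Communication complexity of distributed convex learning and optimization}, NeurIPS, 2015.
\bibitem{AH} N.~S.~Aybat and E.~Yazdandoost Hamedani, \emph{A distributed ADMM-like method for resource sharing over time-varying networks}, SIAM J. Optim., 29 (2019); arXiv:1611.07393.
\bibitem{BL} F.~Bach and K.~Y.~Levy, \emph{A universal algorithm for variational inequalities adaptive to smoothness and noise}, arXiv:1902.01637.
\bibitem{BRKG} A.~Beznosikov, A.~Rogozin, D.~Kovalev, and A.~Gasnikov, \emph{Near-optimal decentralized algorithms for saddle point problems over time-varying networks}, arXiv:2107.05957.
\bibitem{CKS} X.~Chen, I.~Kuruzov, and G.~Scutari, \emph{Adaptive decentralized composite optimization via three-operator splitting}, arXiv:2602.17545.
\bibitem{DG} M.~Divilkovskiy and A.~Gasnikov, \emph{Stochastic decentralized optimization of non-smooth convex and convex-concave problems over time-varying networks}, arXiv:2508.09029.
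\bibitem{EN} A.~Ene and H.~L.~Nguyen, \emph{Adaptive and universal algorithms for variational inequalities with optimal convergence}, arXiv:2010.07799.
\bibitem{ENV} A.~Ene, H.~L.~Nguyen, and A.~Vladu, \emph{Adaptive gradient methods for constrained convex optimization and variational inequalities}, arXiv:2007.08840.
\bibitem{FHPF} H.~Fang, N.~Harvey, V.~Portella, and M.~Friedlander, \emph{Online mirror descent and dual averaging: keeping pace in the dynamic case}, ICML, 2020.
\bibitem{Gu} C.~Gu, Z.~Wu, J.~Li, and Y.~Guo, \emph{Distributed convex optimization with coupling constraints over time-varying directed graphs}, arXiv:1805.07916.
\bibitem{HAM} Y.-G.~Hsieh, K.~Antonakopoulos, and P.~Mertikopoulos, \emph{Adaptive learning in continuous games: optimal regret bounds and convergence to Nash equilibrium}, COLT, 2021.
\bibitem{KDG} D.~Kempe, A.~Dobra, and J.~Gehrke, \emph{Gossip-based computation of aggregate information}, FOCS, 2003.
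\bibitem{KA} Y.-U.~Kim and H.-S.~Ahn, \emph{Distributed optimization with coupled constraints over time-varying digraph}, arXiv:2604.10422.
\bibitem{KBGF} D.~Kovalev, E.~Borodich, A.~Gasnikov, and D.~Feoktistov, \emph{Lower bounds and optimal algorithms for non-smooth convex decentralized optimization over time-varying networks}, arXiv:2405.18031.
\bibitem{KGGR} D.~Kovalev, E.~Gasanov, A.~Gasnikov, and P.~Richt\'arik, \emph{Lower bounds and optimal algorithms for smooth and strongly convex decentralized optimization over time-varying networks}, NeurIPS, 2021.
\bibitem{LSLD} C.~Liu, Y.~Shi, H.~Li, and W.~Du, \emph{Accelerated dual averaging methods for decentralized constrained optimization}, arXiv:2007.05141.
\bibitem{LZPZS} C.~Liu, Z.~Zhou, J.~Pei, Y.~Zhang, and Y.~Shi, \emph{Decentralized composite optimization in stochastic networks: a dual averaging approach with linear convergence}, arXiv:2106.14075.
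\bibitem{MT} Y.~Malitsky and M.~K.~Tam, \emph{A forward-backward splitting method for monotone inclusions without cocoercivity}, SIAM J. Optim., 30 (2020).
\bibitem{NO} A.~Nedi\'c and A.~Olshevsky, \emph{Distributed optimization over time-varying directed graphs}, IEEE Trans. Automat. Control, 60 (2015).
\bibitem{NOOT} A.~Nedi\'c, A.~Olshevsky, A.~Ozdaglar, and J.~N.~Tsitsiklis, \emph{On distributed averaging algorithms and quantization effects}, IEEE Trans. Automat. Control, 54 (2009).
\bibitem{R70} R.~T.~Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.
\bibitem{R76} R.~T.~Rockafellar, \emph{Augmented Lagrangians and applications of the proximal point algorithm in convex programming}, Math. Oper. Res., 1 (1976).
\bibitem{WWL} X.~Wu, H.~Wang, and J.~Lu, \emph{Distributed optimization with coupling constraints}, IEEE Trans. Automat. Control, 68 (2023).
\bibitem{YNRG} D.~Yarmoshik, N.~T.~Nguyen, A.~Rogozin, and A.~Gasnikov, \emph{Decentralized optimization with mixed affine constraints}, arXiv:2602.04479.
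\bibitem{ZM} M.~Zhu and S.~Mart\'inez, \emph{Discrete-time dynamic average consensus}, Automatica, 46 (2010).
\end{thebibliography}

\section{Appendix}
\begin{proof}[Proof of Lemma~\ref{lem:pushsum}]
Any $NM$ consecutive rounds contain $N-1$ full connectivity blocks. The diagonals of the $V^t$ are positive, so each block enlarges the set of nodes reached from a given node until that set is $\cN$. Positive entries of $V^t$ are at least $1/N$. Hence every product $W$ of $NM$ consecutive matrices has all entries at least $\delta$.

The matrix $W-\delta\one\one^\top$ is nonnegative, with column sums at most $1-\delta$. So $\|Wx\|_1\le(1-\delta)\|x\|_1$ whenever $\one^\top x=0$. Each single $V^t$ is nonexpansive in $\|\cdot\|_1$.

Let $\phi^t=W^{t,0}\one$ and $\phi^0=\one$. The entries of $\phi^t$ sum to $N$. They are at least $N\delta$ for $t\ge NM$ and at least $N^{-t}$ for $t<NM$, so they are always at least $\delta$. For $x\in\R^N$ with mean $\bar x$,
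\[
\diag(\phi^t)^{-1}W^{t,t'}x-Px=\diag(\phi^t)^{-1}W^{t,t'}(x-\bar x\phi^{t'}).
\]
The vector $x-\bar x\phi^{t'}$ has zero sum and $\ell_1$-norm at most $2\sqrt N\|x\|$. The right side therefore has norm at most
\[
\frac{2\sqrt N}\delta(1-\delta)^{\lfloor(t-t')/(NM)\rfloor}\|x\|\le\frac{4\sqrt N}\delta\,\alpha^{t-t'}\|x\|,
\]
where we used $\delta\le\frac12$.
\end{proof}

\end{document}
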